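\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\att}[3]{\mathrm{Attr}_{#1}^{#2}(#3)}
\newcommand{\eval}{\mathrm{Eval}}
\newcommand{\test}{\mathrm{Test}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Price of Playing Muller Games in Finite Time:\\
A Tight Time--Space Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Muller game can be replaced by a finite game that ends in a set of vertices
and is won by the owner of that set. We show that for arenas with $n$ vertices
the smallest such game has $n^{(1\pm o(1))n}$ plays in the worst case, even if
it is tailored to the arena and played on an arbitrary board. More generally,
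monotone programs with $S$ bits of memory solve Muller games in optimal time
$(n/\log S)^{(1\pm o(1))n}$, for all $n^3\le S\le 2^{o(n)}$. An unrestricted
algorithm with space $S$ and time $(n/\log S)^{o(n)}$ would break Savitch's time
bound for directed reachability in small space. Rabin and Streett games escape
these bounds: we solve them in time $2^{O(n)}$ and polynomial space.
\end{abstract}

\section{Introduction}

In a Muller game, two players trace an infinite path through a finite graph,
the arena. Every set of vertices belongs to one of the players, and the owner
of the set of vertices that are visited infinitely often wins.
McNaughton~\cite{M00} proposed to end such a game early: a referee interrupts
the play, names a set of vertices, and awards the game to the owner of this
set. Fearnley and Zimmermann~\cite{FZ10} proved that the referee may interrupt
as soon as some set has been traversed three times in a row. In an arena with
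$n$ vertices this happens within $3^n$ moves, and it does not change the winner.

One of their motivations was algorithmic. A finite game can be solved by
searching its tree, so a small finite version of a Muller game would give a
fast algorithm that needs very little memory. This raises the question of how
small such a version can be, and of how fast Muller games can be solved when
memory is limited.

The known algorithms leave a wide gap. Recursive algorithms in the style of
McNaughton and Zielonka~\cite{M93,NRY96,Z98} work in polynomial space and take
time about $n!$. Liang, Khoussainov, and Xiao~\cite{LKX25} reduced the time to
about $2^n$ by dynamic programming over sets of vertices. Their algorithms use
exponential space, which they point out as a limitation. For many dynamic
programs over subsets, including the one for the traveling salesman problem,
the table can be dispensed with: divide and conquer achieves time
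$4^{n+o(n)}$ in polynomial space~\cite{GS87}. One might expect the same for
Muller games.

The following arena shows what goes wrong. Each player has a supply of
vertices, which we call cells, and the players take turns visiting one of their
own cells. A player who is unhappy with the set of cells in use can stop using
some of hers, after which her opponent may want to do the same. Hence, the
Muller game amounts to a finite game in which cells are deleted. The order of
the deletions carries about $n\log n$ bits, but the winning condition sees only
the set of remaining cells. Now, a set from which elements can only be deleted
is a write-once memory, and Rivest and Shamir~\cite{RS82} showed how to reuse
such a memory. With their codes, the players can make almost $n\log n$ binary
choices, each of which is visible to the winning condition for as long as it is
needed.

\paragraph{Our contribution.}
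We determine the size of the smallest finite version of a Muller game: in the
worst case it has $n^{(1\pm o(1))n}$ plays. The lower bound applies to all
finite games whose plays are decided by the owner of a set of vertices. The
rules may depend on the arena in any way, and the moves need not be moves in
the arena.

This follows from a time--space tradeoff, which is our main result
(Theorem~\ref{thm_main}). We consider programs that query the winning condition
and whose states depend monotonically on it. For $n^3\le S\le 2^{o(n)}$, the
optimal number of steps of such a program with $S$ bits of memory is
\[
(n/\log S)^{(1\pm o(1))n}.
\]
Thus, polynomial memory forces factorial time, up to lower-order terms in the
exponent, and time $2^{O(n)}$ forces exponential memory. These bounds rest on
no complexity assumption. The upper bound is attained by a uniform algorithm.

For unrestricted algorithms our lower bound is conditional
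(Theorem~\ref{thm_savitch}). Solving Muller games in space $S$ and time
$(n/\log S)^{o(n)}$ would solve reachability in directed graphs with $N$
vertices in time $N^{o(\log N)}$ and space $N^{\varepsilon}$, for every
$\varepsilon>0$. No such improvement of the running time of Savitch's
algorithm~\cite{S70} is known, even with space
$N^{1-\varepsilon}$~\cite{BBRS98}, and none exists in the model of node-named
jumping automata~\cite{EPA99}.

Finally, we show that the obstruction disappears if the sets of one player are
closed under union (Theorem~\ref{thm_rabin}). This yields an algorithm for Rabin
and Streett games with time $2^{O(n)}$ and polynomial space. The previous
polynomial-space bounds were factorial in the number of vertices or in the
number of pairs; see~\cite{LKX25,DV26}.

\paragraph{Related work.}
Neider, Rabinovich, and Zimmermann~\cite{NRZ14} turned the criterion
of~\cite{FZ10} into a reduction to safety games with $(n!)^3$ vertices.
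Grinshpun et al.~\cite{GPRT14} characterized Muller games by a finite game in
which the players choose nested traps. Our upper bounds are an analysis of this
game. Hunter and Dawar~\cite{HD05} proved Muller games with succinct conditions
to be PSPACE-complete; their reduction spends several vertices on every binary
choice. Factorial lower bounds are known for the memory of winning
strategies~\cite{DJW97}, on arenas similar to ours. Under the exponential time
hypothesis, they are also known for the running time as a function of the
number of colors or pairs~\cite{CJKLS17,CPPST24}. Neither kind of bound
addresses the working space of an algorithm. For time--space tradeoffs of
permutation problems, see~\cite{KP10,ANW26,DK26}.

Our lower bound uses the communication games of Karchmer and
Wigderson~\cite{KW90}. The passage from small space to few rounds of
communication comes from proof complexity~\cite{HN12,RNV16}, and pointer
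chasing is the standard problem that needs many rounds~\cite{NW93}. We analyze
a labeled variant of it with the density-restoring technique of lifting
theorems~\cite{RM99,GPW17}, which was applied to ordinary pointer chasing
in~\cite{MYZ25}.\medskip

Section~\ref{sec_def} recalls Muller games, and Section~\ref{sec_versions}
defines finite-duration versions and monotone programs. The upper bounds are
proved in Section~\ref{sec_trap} and the matching lower bounds in
Section~\ref{sec_lower}. Section~\ref{sec_space} treats unrestricted algorithms
and Rabin games, and Section~\ref{sec_conc} lists open problems.

\section{Definitions}
\label{sec_def}

Logarithms are to base $2$. An arena $G=(V,V_0,V_1,E)$ is a finite directed
graph $(V,E)$ without dead ends whose vertices are partitioned into those of
Player~$0$ and those of Player~$1$. A play is an infinite path, in which the
owner of each vertex chooses the next one. A \emph{condition} is a partition
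$(\F_0,\F_1)$ of $2^V$. In the Muller game $(G,\F_0,\F_1)$, Player~$i$ wins a
play if the set of vertices visited infinitely often is in $\F_i$. Strategies
and winning regions are defined as usual. Unless stated otherwise, an algorithm
accesses the condition through queries of the form ``is $X\in\F_0$?''.

A set $X\subseteq V$ is a \emph{subarena} if each of its vertices has a
successor in $X$. Player~$i$ \emph{fully wins} $X$ if she wins the game
restricted to $X$ from every vertex of $X$. A subarena $Y\subseteq X$ is an
\emph{$i$-trap in $X$} if there is no edge from $Y\cap V_i$ to $X\setminus Y$.
The attractor $\att{i}{X}{U}$ consists of the vertices from which Player~$i$ can
force a visit to $U$ in the game restricted to $X$. We use the following
standard facts.

\begin{lemma}[\cite{M93,Z98}]\label{lem_facts}
Let $X$ be a subarena.
\begin{enumerate}
\item The set $X\setminus\att{i}{X}{U}$ is an $i$-trap in $X$.
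\item An $i$-trap in an $i$-trap in $X$ is an $i$-trap in $X$.
\item The winning regions of the game restricted to $X$ partition $X$. The region
of Player~$1-i$ is the greatest $i$-trap in $X$ that Player~$1-i$ fully wins.
\end{enumerate}
\end{lemma}

\section{Finite-duration Versions and Monotone Programs}
\label{sec_versions}

We keep only one feature of McNaughton's proposal: the winning condition is
consulted once, at the end of the play.

\begin{definition}[Finite-duration version]
Let $v$ be a vertex of an arena $G$. A \emph{finite-duration version} of $(G,v)$
is a finite game tree whose inner nodes are assigned to the players and whose
leaves are labeled by subsets of $V$. Under a condition $(\F_0,\F_1)$, Player~$i$
wins at the leaves with a label in $\F_i$. The version is \emph{sound} if, under
every condition, it is won by the player who wins the Muller game from $v$. Its
\emph{size} is the number of its leaves.
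\end{definition}

Unraveling the arena until the criterion of~\cite{M00} or~\cite{FZ10} stops the
play gives a sound version. Let $L(n)$ be the least number such that every
$(G,v)$ with at most $n$ vertices has a sound version of size at most $L(n)$.

Write $x_X=1$ if $X\in\F_0$, and $x_X=0$ otherwise. For fixed $(G,v)$, the winner
is a monotone function of these bits, and a sound version is a monotone formula
for this function. The next definition also allows intermediate results to be
stored and reused.

\begin{definition}[Monotone program]
A \emph{monotone program} with memory $S$ and length $T$ has a partially ordered
set of at most $2^S$ states, an initial state, and an upward-closed set of
accepting states. It runs for $T$ steps. If step $i$ begins in state $q$, the
program queries one set $X_{i,q}$ and enters a state $\delta_i(q,\F_0)$ that is
determined by $i$, $q$, and the answer. We require
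\[
\delta_i(q,\F_0)\le\delta_i(q',\F_0')\quad\text{whenever $q\le q'$ and
$\F_0\subseteq\F_0'$.}
\]
The program \emph{solves} $(G,v)$ if it ends in an accepting state for exactly
those conditions under which Player~$0$ wins from $v$.
\end{definition}

The program may depend arbitrarily on $(G,v)$, and computation between queries
is free. For example, every sequence of conjunctions, disjunctions, and queries
on $S$ Boolean registers is a monotone program, with the coordinatewise order.
Let $T(n,S)$ be the least number such that every $(G,v)$ with at most $n$
vertices is solved by a monotone program with memory $S$ and length at most
$T(n,S)$.

\begin{lemma}\label{lem_formula}
If $(G,v)$ has a sound version of size $L$, then it is solved by a monotone
program with length $L$ and memory at most $\log L+1$.
\end{lemma}
\begin{proof}
Make the formula binary, which does not change its leaves. Evaluate it
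recursively, starting at each gate with the subformula that has more leaves. An
additional bit has to be kept only on entering a subformula with at most half
of the leaves.
\end{proof}

\section{The Trap Game for Muller Games}
\label{sec_trap}

This section presents the finite game of Grinshpun et al.\ as a pair of Boolean
recurrences, which we use for both the upper and the lower bounds. We include a
proof of the underlying characterization.

\begin{lemma}[cf.\ \cite{M93,GPRT14}]\label{lem_trap}
Player~$i$ fails to fully win a subarena $X$ if and only if there is a non-empty
$i$-trap $Y$ in $X$ such that $Y\in\F_{1-i}$ and Player~$1-i$ fully wins $Y$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem_facts}, Player~$i$ fails to fully win $X$ if and only if her
opponent fully wins some non-empty $i$-trap $Y$ in $X$. It remains to show that
a minimal such $Y$ is in $\F_{1-i}$.

For $u\in Y$, the set $Y_u=Y\setminus\att{i}{Y}{\{u\}}$ is a smaller $i$-trap.
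By minimality and Lemma~\ref{lem_facts}, Player~$i$ fully wins $Y_u$. In $Y$, let
her cycle through the targets $u\in Y$. She follows a winning strategy for $Y_u$
while the play is in $Y_u$, and otherwise she attracts the play to $u$ and takes
the next target. A play either settles in some $Y_u$, where she wins, or visits
all of $Y$ infinitely often. Since her opponent wins in $Y$, we have
$Y\notin\F_i$.
\end{proof}

For a non-empty subarena $X$, let $a(X)=1$ if $X\in\F_0$ and Player~$0$ fully
wins $X$, and $a(X)=0$ otherwise. Dually, let $b(X)=0$ if $X\in\F_1$ and
Player~$1$ fully wins $X$, and $b(X)=1$ otherwise. Lemma~\ref{lem_trap} gives
\begin{equation}\label{eq_rec}
a(X)=x_X\wedge\bigwedge_{\substack{\emptyset\ne Y\subsetneq X\\
\text{$0$-trap in $X$}}}b(Y),
\qquad
b(X)=x_X\vee\bigvee_{\substack{\emptyset\ne Y\subsetneq X\\
\text{$1$-trap in $X$}}}a(Y).
\end{equation}
Furthermore, Player~$0$ wins from $v$ if and only if
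\begin{equation}\label{eq_top}
\bigvee_{\substack{X\ni v\\ \text{$1$-trap in $V$}}}\
\bigwedge_{\substack{\emptyset\ne Y\subseteq X\\ \text{$0$-trap in $X$}}}b(Y)=1 .
\end{equation}

\begin{lemma}\label{lem_upper}
We have $L(n)\le(n+2)^n$. If $n^3\le S\le 2^{o(n)}$, then
$T(n,S)\le(n/\log S)^{(1+o(1))n}$, and a uniform algorithm that is given $S$
solves Muller games within this time bound and space $O(S)$.
\end{lemma}
\begin{proof}
Unfold \eqref{eq_rec} inside \eqref{eq_top}. Distinct leaves of the resulting
formula correspond to distinct chains
$X\supseteq Y_1\supsetneq\dots\supsetneq Y_r\ne\emptyset$. A chain is determined
by stating, for every vertex, how many of its sets contain the vertex. Hence,
there are at most $(n+2)^n$ leaves.

For the second claim, let $\rho=n/\log S$, which tends to infinity, and let
$d=\lfloor n/(\rho\log^2\rho)\rfloor$. The following procedure $\eval(X)$
computes $a(X)$ and $b(X)$. It creates a table with two bits for every non-empty
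subarena $Y\subseteq X$ with $|X\setminus Y|\le d$, both initialized to $x_Y$.
For each of the remaining non-empty subarenas $Z\subseteq X$, it calls
$\eval(Z)$, combines the results into all table entries in whose recurrence $Z$
occurs, and forgets them. Then it does the same with the entries of the table
itself, in order of increasing size, and returns the entry of $X$.

The recursive calls correspond to chains in which every step removes more than
$d$ vertices. Counting as above, there are at most
$(n/(d+1)+1)^n\le(\rho\log^2\rho+1)^n$ of them. The work within one call and the
evaluation of \eqref{eq_top} contribute a factor $2^{O(n)}=\rho^{o(n)}$. The
recursion depth is at most $n$, and a table has at most
$\sum_{i\le d}\binom{n}{i}=2^{o(n/\rho)}=S^{o(1)}$ entries. Finally, the sequence
of operations on the tables depends only on $(G,v)$, and all these operations
are monotone.
\end{proof}

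\section{Bounding Time and Memory from Below}
\label{sec_lower}

Our main result states that the exponents in Lemma~\ref{lem_upper} are optimal.

\begin{theorem}\label{thm_main}
Let $S=S(n)$ be an integer with $n^3\le S\le 2^{o(n)}$. Then
\[
T(n,S)=(n/\log S)^{(1\pm o(1))n}.
\]
Furthermore, $L(n)=n^{(1\pm o(1))n}$.
\end{theorem}

The proof has three parts. We first embed finite games that repeatedly
overwrite a few registers into Muller games with few vertices. We then choose
such a game for which a short program yields a communication protocol with few
messages. Finally, we show that no such protocol exists.

We begin with the write-once codes of Rivest and Shamir, in a form in which
every write uses the same number of cells.

\begin{definition}[Code]
A \emph{$(k,B,j)$-code} consists of a set $M$ of more than $Bj$ cells and a map
$\mathrm{val}\colon 2^M\to\{0,1\}^k$ with the following property. For every
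$U\subseteq M$ with $|U|\le(B-1)j$ and every $\sigma\in\{0,1\}^k$, there is a set
$U'\supseteq U$ with $|U'|=|U|+j$ and $\mathrm{val}(U')=\sigma$.
\end{definition}

\begin{lemma}[cf.\ \cite{RS82}]\label{lem_code}
Let $k,B,j,g$ be positive integers.
\begin{enumerate}
\item\label{code_random} If $m=(B+g)j$ and $g^j\ge 2^{k+1}m$, then there is a
$(k,B,j)$-code with $m$ cells.
\item\label{code_linear} If $B$ is a power of two, then there is a
$(\log(2B),B,2)$-code with $4B$ cells in which every bit of $\mathrm{val}$ is an
explicit parity function.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{code_random}: Choose all values of $\mathrm{val}$ independently and
uniformly. A set $U$ as in the definition has at least
$\binom{(g+1)j}{j}\ge g^j$ extensions by $j$ cells. The probability that none of
them has value $\sigma$ is at most $\exp(-g^j/2^k)\le e^{-2m}$. As
$2^k\le g^j\le 2^m$, there are at most $4^m<e^{2m}$ pairs $(U,\sigma)$.

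\ref{code_linear}: Let $k=\log(2B)$ and $M=\{0,1\}^k\times\{0,1\}$. Let
$\mathrm{val}(U)$ be the bitwise sum modulo $2$ of the first components of the
cells in $U$. For every $\Delta\in\{0,1\}^k$, the $2B$ pairs
$\{(y,0),(y\oplus\Delta,1)\}$ are disjoint. One of them avoids $U$, and adding it
changes the value by $\Delta$.
\end{proof}

\begin{definition}[Register game]
A \emph{schedule} consists of a set of $k$-bit registers, each owned by a player,
and of moves $1,\dots,D$, where $D\ge2$ is even. Odd moves belong to Player~$0$
and even moves to Player~$1$. Each move is assigned a non-empty set of registers
of its player. A \emph{position at time $t$} gives contents to all registers
assigned to moves $1,\dots,t$.

The \emph{rules} declare some positions at each time $t\ge1$ to be legal. In move
$t$, its player overwrites the registers assigned to it so that a legal position
arises. A player who cannot do so loses. If all $D$ moves are made, Player~$1$
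wins.
\end{definition}

\begin{lemma}\label{lem_embed}
Consider a schedule with $r$ registers of $k$ bits, each assigned to at most $B$
moves, and a $(k,B,j)$-code with $m$ cells. There are an arena $G$ with $rm+2$
vertices and a vertex $v_0$ such that all rules can be translated into conditions
on $G$ with the following properties.
\begin{enumerate}
\item The winner of the register game wins the Muller game from $v_0$.
\item For every $X\subseteq V$, either the owner of $X$ does not depend on the
rules, or $X$ represents a fixed position at a fixed time $t$ and belongs to the
player of move $t$ if and only if this position is legal.
\end{enumerate}
\end{lemma}
\begin{proof}
The arena has vertices $v_0\in V_0$ and $v_1\in V_1$, and a copy of the cells of
the code for every register. For every cell $y$ of a register of Player~$i$, it
has the edges $(v_i,y)$ and $(y,v_{1-i})$. It is irrelevant who moves at $y$. A
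non-empty subarena consists of $v_0$, $v_1$, and at least one cell of each player.
Its non-empty $1$-traps are obtained by deleting cells of Player~$0$, but not all
of them, and its non-empty $0$-traps by doing the same for Player~$1$.

Let $X$ be a non-empty subarena. We say that Player~$i$ is at \emph{stage} $s_i$ in
$X$ if, in each of her registers, the number of cells missing from $X$ is $j$
times the number of her first $s_i$ moves to which the register is assigned. Here
$0\le s_i\le D/2$. The stage may be undefined, but it is unique if it exists.

If both stages are defined and $s_0-s_1\in\{0,1\}$, then $X$ represents a position
at time $t=s_0+s_1$: the content of a register is the value of the set of its
missing cells. We define the condition as follows.
\begin{itemize}
\item If $X$ represents a position at a time $t\ge1$, then $X$ belongs to the player
of move $t$ if the position is legal, and to her opponent otherwise.
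\item If $s_0$ is defined, and $s_1$ is undefined or greater than $s_0$, then
$X\in\F_0$.
\item All other subsets of $V$, including $V$ itself, are in $\F_1$.
\end{itemize}
This has the second property. For the first one, call $X$ a \emph{$t$-set} if it
represents a legal position at time $t$, and call $V$ a $0$-set.

Let $X$ be a $t$-set with $t$ even, so that $X\in\F_1$. Deleting cells of
Player~$0$ yields a set in $\F_0$ only if her stage increases by exactly one and
the new position is legal. Hence, the non-empty proper $1$-traps in $X$ that lie
in $\F_0$ are exactly the $(t+1)$-sets $Y\subseteq X$. By \eqref{eq_rec}, $b(X)$ is
the disjunction of $a(Y)$ over these sets. Symmetrically, if $t$ is odd, then
$a(X)$ is the conjunction of $b(Y)$ over the $(t+1)$-sets $Y\subseteq X$.

The $(t+1)$-sets inside $X$ represent exactly the legal successors of the position
of $X$. Indeed, the registers not assigned to move $t+1$ lose no further cells,
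and the code allows arbitrary values to be written into the others. As $m>Bj$,
the result is again a non-empty subarena. By backward induction, $b(V)=1$ if and
only if Player~$0$ wins the register game. Finally, $V\in\F_1$ and every play
visits $v_0$. So $b(V)=0$ if and only if Player~$1$ wins from $v_0$.
\end{proof}

We now turn to the communication problem. Let $K=2^k\ge4$, let $\ell\ge2$ be
even, let $B\ge2$, and put $D=\ell B$ and $R=D-\ell$.

Consider the following graph with layers $0,\dots,D$. The nodes in layers
divisible by $\ell$ are called \emph{roots}. Layer $0$ contains a single root, and
each of the layers $\ell,2\ell,\dots,D$ contains $K^2$ roots. Every root outside
layer $D$ is the root of its own complete $K$-ary tree of depth $\ell-1$, and every
leaf of this tree has an edge to every root in the next layer. The roots outside
layers $0$ and $D$ are \emph{inner} roots. Alice owns the nodes in the even layers
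other than $D$, and Bob owns those in the odd layers. In particular, Bob owns the
leaves.

\begin{definition}[Pointer problem]
The input of each of Alice and Bob consists of a \emph{pointer} from each of their
own nodes to one of its successors, and of a \emph{label} in $\{0,1\}^k$ for each
inner root. An inner root is \emph{matched} if its two labels are equal. The root
in layer $0$ counts as matched, and the roots in layer $D$ as unmatched. The task
is to name a matched root from which the pointers lead, in $\ell$ steps, to an
unmatched root.
\end{definition}

Protocols are deterministic. Alice and Bob send messages alternately, starting
with Alice, and the answer is determined by the messages. The labels make it
hard to find a matched root except by following the pointers from the start.
The trees ensure that labels are needed in only one of $\ell$ steps, which will
give the exact constant in the exponent.

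\begin{lemma}\label{lem_protocol}
Suppose that there is a $(k,B,j)$-code with $m$ cells. Then there is a pair
$(G,v_0)$ with $(\ell+5)m+2$ vertices for which the following holds. If $(G,v_0)$
is solved by a monotone program with memory $S$ and length at most $\kappa^{R-1}$,
where $S\ge1$ and $\kappa\ge2$ are integers, then the pointer problem has a
protocol with $R$ messages of $2\kappa S$ bits each.
\end{lemma}
\begin{proof}
We define a schedule in which move $t$ traverses an edge from layer $t-1$ to layer
$t$. For $1\le i<\ell$, one register is assigned to all moves $t\equiv i\pmod\ell$.
It selects a child in the current tree. The moves $\ell,2\ell,\dots,D$, which we
call \emph{jumps}, belong to Player~$1$. They alternate between two groups of three
registers, into which they write a root and a label. There are $\ell+5$ registers,
each assigned to at most $B$ moves. Let $(G,v_0)$ be given by
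Lemma~\ref{lem_embed}.

The position after a jump describes the old root $y$ with a label $z$, a leaf $u$
of its tree, and the new root $w$ with a label $z'$. There is no label $z$ if $y$
is in layer $0$. The position \emph{agrees} with an input of Alice or Bob if $z$,
when present, is the label of $y$ in this input, and the path from $y$ to $u$
follows all pointers that this input places on it.

Each of Alice and Bob turns their input into rules. All moves other than jumps
are always legal.
\begin{itemize}
\item In Alice's rules, a jump is illegal if and only if the position agrees with
her input, and $w$ is in layer $D$ or $z'$ differs from her label of $w$.
\item In Bob's rules, a jump is legal if and only if the position agrees with his
input, his pointer at $u$ leads to $w$, and $w$ is in layer $D$ or $z'$ is his label
of $w$.
\end{itemize}
Under Alice's rules, Player~$0$ wins by following Alice's pointers: Player~$1$ has
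to write Alice's labels, so he cannot make the last jump. Under Bob's rules,
Player~$1$ wins by following Bob's pointers and labels. Let $\F_0^A$ and $\F_0^B$
be the resulting sets of Player~$0$. By Lemma~\ref{lem_embed}, every
$X\in\F_0^A\setminus\F_0^B$ represents a jump that is illegal for Alice and legal
for Bob. For such a jump, $y$ is matched, the pointers lead from $y$ to $w$, and $w$
is unmatched. So it suffices to find such a set $X$.

Pad the program with idle steps to length $\kappa^{R-1}$. Let $q_i^A$ and $q_i^B$ be
its states after $i$ steps on the two conditions, and call $i$ \emph{ordered} if
$q_i^A\le q_i^B$. The first index is ordered. The last one is not, because Alice's
run accepts and Bob's does not. The protocol maintains an interval whose left end
is ordered and whose right end is not. The speaker cuts it into $\kappa$ equal
parts and sends her or his states at the $\kappa-1$ cuts. The listener can then
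find a part of the same kind, and names it at the start of the next message.

Message $R$ names an interval $[i-1,i]$, and its sender adds her or his state
$q\in\{q_{i-1}^A,q_{i-1}^B\}$. Monotonicity gives $q_i^A\le\delta_i(q,\F_0^A)$ and
$\delta_i(q,\F_0^B)\le q_i^B$. Therefore
$\delta_i(q,\F_0^A)\not\le\delta_i(q,\F_0^B)$, which is possible only if
$X_{i,q}\in\F_0^A\setminus\F_0^B$. Every message has at most
$\lceil\log\kappa\rceil+(\kappa-1)S\le2\kappa S$ bits.
\end{proof}

To refute such protocols, we need some notions for sets of inputs. We view an
input of Alice or Bob as a vector whose coordinates are the pointers and labels.
For a set $J$ of coordinates, let $\Sigma_J$ be the set of assignments to $J$. We
consider non-empty sets $\X$ of inputs together with a set $I$ of coordinates
that are declared \emph{fixed} and on which all members of $\X$ agree.
Probabilities refer to the uniform distribution on $\X$. With $\bar I$ denoting
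the remaining coordinates, the \emph{deficiency} of $\X$ is
$\log|\Sigma_{\bar I}|-\log|\X|\ge0$, and its \emph{cost} is the deficiency plus
$|I|$. Restricting $\X$ to an event of probability $p$ increases the cost by
$\log(1/p)$. Declaring a constant coordinate to be fixed does not increase it.

The set $\X$ is \emph{spread} if every assignment to every $J\subseteq\bar I$ has
probability at most $2^{|J|}/|\Sigma_J|$.

For a node $u$ outside layer $D$, let $d_u$ be its number of successors. Let
$\lambda_u=K$ if $u$ is an inner root. Otherwise, let $\lambda_u=1$ and regard $u$
as carrying a single dummy label. Then $\lambda_ud_u\le K^2$, and $d_u=\lambda_wK$
for every successor $w$ of $u$ outside layer $D$. We call $u$ \emph{fresh} for a set
$\X$ of inputs of its owner if, for every label $z$, at least half of the
successors $w$ of $u$ satisfy
\[
\Pr[\text{$u$ has label $z$ and points to $w$}]\ge\frac{1}{2\lambda_ud_u}.
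\]
No coordinate of a fresh node is constant.

\begin{lemma}\label{lem_cost}
Let $\X$ be a set of inputs of Alice or Bob.
\begin{enumerate}
\item\label{cost_spread} By restricting $\X$ and fixing further coordinates, it can
be made spread without increasing its cost.
\item\label{cost_fresh} Let $\X$ have cost less than $K/32$, and let $u$ be a node of
the other party whose successors are outside layer $D$. Then more than half of
these successors are fresh for $\X$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{cost_spread}: Take an inclusion-maximal $J\subseteq\bar I$, possibly empty,
that has an assignment of probability at least $2^{|J|}/|\Sigma_J|$. Restrict $\X$
to this assignment and fix $J$. The deficiency drops by at least $|J|$, and the
result is spread because $J$ is maximal.

\ref{cost_fresh}: The $\lambda K$ successors of $u$ all have the same number
$\lambda$ of labels. At most $|I|$ of them have a fixed coordinate. Let $w$ be one
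of the others, and suppose that it is not fresh. Then there is an event concerning
the label and the pointer of $w$ that has probability $p>1/(2\lambda)$ for a
uniformly random input, but probability $p'<p/2$ in $\X$. So the relative entropy of
the coordinates of $w$ with respect to the uniform distribution is at least
$(p-p')^2/(2p)>1/(16\lambda)$. By subadditivity of entropy, these relative entropies
sum to at most the deficiency. Thus, the number of successors that are not fresh
is at most $16\lambda$ times the cost, which is less than $\lambda K/2$.
\end{proof}

We can now show that every message advances the parties by only one edge.

\begin{lemma}\label{lem_rounds}
If $R(c+3k+2)<K/32$, then the pointer problem has no protocol with $R$ messages of
$c$ bits each.
\end{lemma}
\begin{proof}
Suppose there is one. For $t=0,\dots,R$, we construct sets $\X_A$ and $\X_B$ of
inputs and a path $u_0\cdots u_t$ from the first root with the following
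properties.
\begin{enumerate}
\item[(i)] All pairs in $\X_A\times\X_B$ produce the same first $t$ messages. Both
sets are spread and have cost at most $t(c+3k+2)$.
\item[(ii)] For all these pairs, the pointers follow the path, and the roots among
$u_0,\dots,u_{t-1}$ are matched.
\item[(iii)] The node $u_t$ is fresh for the set of its owner. If it is an inner root,
then Bob's label of it is fixed.
\item[(iv)] No inner root off the path has both of its labels fixed to the same
value.
\end{enumerate}
For $t=0$, take all inputs and fix nothing.

Let $t<R$. The next speaker is the owner of $u=u_t$. We leave the listener's set
unchanged. Let $z$ be Bob's label of $u$ if $u$ is an inner root, and the dummy label
otherwise. By (iii) and Lemma~\ref{lem_cost}.\ref{cost_fresh}, there is a successor
$w$ of $u$ that is fresh for the listener and for which the event
\[
\mathcal{E}:\quad\text{$u$ has label $z$ and points to $w$}
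\]
has probability at least $1/(2\lambda_ud_u)$ in the speaker's set. Put $u_{t+1}=w$.

Let $P$ be the set of inner roots off the path whose label is fixed for the listener
but not for the speaker. We have $|P|<K/32$. The speaker's set is spread, and its
coordinates at $u$ are not fixed. So, for each $y\in P$, the probability that
$\mathcal{E}$ holds and the speaker's label of $y$ equals the listener's is at most
$8/(\lambda_ud_uK)$. Hence, the probability that $\mathcal{E}$ holds and the labels
differ at all $y\in P$ is at least
\[
\frac{1}{2\lambda_ud_u}-\frac{K}{32}\cdot\frac{8}{\lambda_ud_uK}
=\frac{1}{4\lambda_ud_u}\ge\frac{1}{4K^2}.
\]

We restrict the speaker's set to this event, at a cost of at most $2k+2$. If $w$ is
an inner root, then the speaker is Bob, and we fix his label of $w$ to its most
frequent value, at a cost of at most $k$. Next, we restrict the set to the most
frequent next message, at a cost of at most $c$. Finally, we make it spread by
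Lemma~\ref{lem_cost}.\ref{cost_spread}. This establishes (i), (ii), and (iii).
For (iv), consider an inner root off the path whose label is fixed for the listener.
Either the speaker's label was already fixed to a different value, or the root is in
$P$. In both cases the labels now differ for all pairs.

After $R$ messages, the protocol gives the same answer $y$ for all pairs in
$\X_A\times\X_B$, and $y$ is matched for all of them. If $y$ is an inner root, then
both of its labels are constant. In a spread set, a label that is not fixed takes
each value with probability at most $2/K<1$. So both labels are fixed, and $y$ lies
on the path by (iv). It is not $u_R$, which is fresh. Hence, whether $y$ is an inner
root or the first root, we have $y=u_s$ for some $s\le R-\ell$, and the pointers lead
from $y$ to $u_{s+\ell}$.

If $s+\ell<R$, then this root is matched by (ii). If $s+\ell=R$, then by (iii) some
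input in $\X_A$ gives it the label that is fixed for Bob. Either way, the answer is
wrong for some pair.
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The upper bounds are Lemma~\ref{lem_upper}. For the lower bounds, fix an even
$\ell\ge2$, let $n$ be large, and put $\rho=n/\log S$ and
\[
j=\lceil\log S\rceil,\quad
g=\Big\lfloor\frac{\rho}{\log\rho}\Big\rfloor,\quad
B=\Big\lfloor\frac{n-2}{(\ell+5)j}\Big\rfloor-g,\quad
k=\lfloor j\log g-\log(2n)\rfloor .
\]
Since $\rho\to\infty$ and $j\ge\log n$, we have
\[
B=(1-o(1))\frac{\rho}{\ell+5}
\qquad\text{and}\qquad
k=(1\pm o(1))\log S\cdot\log\rho .
\]
In particular, $K=2^k=S^{\omega(1)}$. For $m=(B+g)j$ we have $(\ell+5)m+2\le n$ and
$g^j\ge2^{k+1}m$. By Lemma~\ref{lem_code}.\ref{code_random}, the arena of
Lemma~\ref{lem_protocol} exists and has at most $n$ vertices.

Let $\kappa=\lfloor K/S^3\rfloor$ and $c=2\kappa S$. As $R\le n\le S$, we get
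\[
R(c+3k+2)\le 2K/S+S(3k+2)<K/32
\]
for large $n$. Lemmas~\ref{lem_protocol} and~\ref{lem_rounds} now give
$T(n,S)>\kappa^{R-1}$. We have $\log\kappa=(1-o(1))k$ and $R-1=(1-o(1))\ell B$.
Therefore,
\[
\log T(n,S)\ge\Big(\frac{\ell}{\ell+5}-o(1)\Big)\,n\log\rho .
\]
As $\ell$ was arbitrary, the first claim follows.

A version of size at most $L(n)\le(n+2)^n$ yields, by Lemma~\ref{lem_formula}, a
program with memory at most $n^3$ for large $n$. Hence,
$L(n)\ge T(n,n^3)\ge n^{(1-o(1))n}$.
\end{proof}

\section{Solving Muller Games in Small Space}
\label{sec_space}

An algorithm need not be monotone. For instance, it may prune its search in a
way that depends on the answers it has received. The following theorem applies to
all deterministic algorithms.

\begin{theorem}\label{thm_savitch}
\leavevmode
\begin{enumerate}
\item\label{sav_oracle} Let $S(n)$ be computable in time polynomial in $n$, with
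$n\le S(n)\le2^{o(n)}$, and let $\tau(n)=(n/\log S(n))^{o(n)}$ be non-decreasing.
Suppose that Muller games with $n$ vertices can be solved in space $S(n)$ and time
$\tau(n)$. Then, for every $\varepsilon>0$, reachability in directed graphs with $N$
vertices can be decided simultaneously in time $N^{o(\log N)}$ and space
$O(N^{\varepsilon})$.
\item\label{sav_formula} Suppose that Muller games in which $\F_0$ is given by a
Boolean formula $\varphi$ over $V$ can be solved in polynomial space and time
$n^{o(n)}|\varphi|^{O(1)}$. Then every language in nondeterministic linear space can
be decided, on inputs of length $h$, simultaneously in polynomial space and
deterministic time $2^{o(h^2)}$.
\end{enumerate}
\end{theorem}

The first statement also covers algorithms that read $\F_0$ as a table or a list.
Such access can be simulated by queries with a slowdown of $2^{O(n)}$, which the time
bound absorbs.

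\begin{proof}
Pad the graph to $2^h$ vertices, where $h=\lceil\log N\rceil$. Let $B\le2h$ be a
power of two. For vertices $y_0,z_0$ and $i\ge B$, we express $B$ levels of Savitch's
recursion as a register game with $2B$ moves.

The registers of Player~$0$ hold a triple $(y,w,z)$ of vertices, and those of
Player~$1$ hold a pair. Her first triple must have $(y,z)=(y_0,z_0)$. He must answer
each triple with $(y,w)$ or $(w,z)$, and her next triple must have his pair as its
outer components. His last pair must in addition be at distance greater than
$2^{i-B}$. Player~$0$ wins if and only if the distance from $y_0$ to $z_0$ is at most
$2^i$.

Give each player $\lceil3h/\log(2B)\rceil$ registers of $\log(2B)$ bits, all assigned
to each of that player's moves. Lemmas~\ref{lem_code}.\ref{code_linear}
and~\ref{lem_embed} yield a Muller game with
\[
n_B=8B\lceil3h/\log(2B)\rceil+2=\Theta\big(Bh/\log(2B)\big)
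\]
vertices. Note that $h\le n_B\le n_{2B}$. A query to its condition can be answered in
time polynomial in $h$, with at most one test for distance $2^{i-B}$.

\ref{sav_oracle}: Let $B$ be the largest power of two with $B\le h$ and
$S(n_B)\le N^{\varepsilon/2}$. It exists for large $N$, because $n_1=O(h)$. We claim
that $\log\tau(n_B)=o(Bh)$. If $2B>h$, then $n_B=O(h^2/\log h)$, so
$\log\tau(n_B)=o(n_B\log n_B)=o(h^2)$. Otherwise, $S(n_{2B})>N^{\varepsilon/2}$, so
$n_{2B}/\log S(n_{2B})=O(B)$ and
\[
\log\tau(n_B)\le\log\tau(n_{2B})=o\big(n_{2B}\log(2B)\big)=o(Bh).
\]

Start with $i=B\lceil h/B\rceil$, run the assumed algorithm, and perform the distance
tests recursively. For $i=0$, they are read off the graph. The recursion depth is at
most $2h/B$. Hence, the time is $\tau(n_B)^{2h/B}N^{O(1)}=2^{o(h^2)}$, and the space is
$O(h)\cdot(N^{\varepsilon/2}+h^{O(1)})$.

\ref{sav_formula}: Apply the construction to the configuration graph, whose vertices
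have a linear number $h$ of bits. Let $B$ be the least power of two with $B\ge h$, and
let $i=B$. This gives one Muller game with $n=O(h^2/\log h)$ vertices, so
$n^{o(n)}=2^{o(h^2)}$. Membership in $\F_0$ is decided by counting cells, computing
parities, comparing configurations, and testing one edge of the configuration graph.
Each of these has formulas of polynomial size that can be built in polynomial time,
and hence so does $\F_0$.
\end{proof}

We conclude this section with a class of conditions for which divide and conquer
does work. The sets that satisfy a Streett condition, and thus the sets that violate
a Rabin condition, are closed under union. So the next theorem applies to Rabin and
Streett games, with an additional factor in the running time for scanning the pairs.

\begin{theorem}\label{thm_rabin}
Muller games with $n$ vertices in which $\F_0$ or $\F_1$ is closed under union can be
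solved simultaneously in time $2^{O(n)}$ and polynomial space.
\end{theorem}
\begin{proof}
By symmetry, let $\F_1$ be closed under union. We derive subarenas from the axiom
$\emptyset$ by two rules. A non-empty subarena $X$ follows
\begin{enumerate}
\item[(a)] from $X\setminus\att{0}{X}{\{u\}}$ and $\emptyset$, if $u\in X$ and all subsets
of $X$ that contain $u$ are in $\F_0$;
\item[(b)] from $X\setminus\att{0}{X}{Y}$ and $Y$, if $Y$ is a non-empty proper $1$-trap
in $X$.
\end{enumerate}
We claim that $X$ is derivable if and only if Player~$0$ fully wins $X$. The rules are
sound: she follows her winning strategy in the first premise until the play enters
the attractor. In (a), she then visits $u$ and starts again, and she wins if this
happens infinitely often. In (b), she moves to $Y$ and wins there.

Conversely, let her fully win $X\ne\emptyset$. By Lemma~\ref{lem_facts}, she fully wins
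every $0$-trap in $X$, which covers the first premise of both rules. By
Lemma~\ref{lem_trap}, she fully wins some non-empty $1$-trap $Y\in\F_0$ in $X$. If
$Y\ne X$, then (b) applies. Otherwise $X\in\F_0$. The union of the subsets of $X$ that
are in $\F_1$ is empty or in $\F_1$, so it misses some $u\in X$, and (a) applies. The
claim follows by induction on $|X|$.

The premises of a rule are disjoint subsets of its conclusion. This allows us to
search for derivations by balanced splitting, as in~\cite{R80,GS87}. For $H\subseteq X$,
the procedure $\test(X,H)$ accepts if $X=H$. Otherwise, let $w=|X\setminus H|$ be its
\emph{weight}. It tries all applications of a rule, with conclusion $Z$ and premises
$Z_1,Z_2$ in either order, such that
\[
H\subseteq Z_1\subseteq Z\subseteq X,\qquad |X\setminus Z|\le w/2,\qquad
|Z_1\setminus H|\le w/2,
\]
and, if $H=\emptyset$, also $|Z_2|\le w/2$. It accepts if $\test(X,Z)$, $\test(Z_1,H)$, and
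$\test(Z_2,\emptyset)$ all accept for one of them.

The weight is at least halved in every two levels of the recursion. A call of weight
$w$ examines at most $4^w$ triples $(Z,Z_1,Z_2)$, and a triple can be checked in time
$2^{O(n)}$ and polynomial space. The weights along a branch sum to at most $4n$, so the
total time is $2^{O(n)}$ and the space is polynomial.

By induction on the recursion, if $\test(X,H)$ accepts and $H$ is derivable, then so is
$X$. Conversely, we show that it accepts whenever $X$ has a derivation tree with one leaf
$H$ and all other leaves $\emptyset$. Let $X\ne H$. Follow the path from the root to the
leaf $H$; if $H=\emptyset$, always follow a larger premise. Let $Z$ be the last set on
this path with $|Z\setminus H|>w/2$, let $Z_1$ be the next one, and let $Z_2$ be the other
premise of $Z$. This triple is tried, and the three recursive calls accept by induction.

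Thus, $\test(X,\emptyset)$ decides whether Player~$0$ fully wins $X$. Her winning region is
the union of the $1$-traps in $V$ for which it accepts.
\end{proof}

\section{Conclusion}
\label{sec_conc}

Muller games can be played in finite time, but every sound finite-duration version has
$n^{(1-o(1))n}$ plays on some arena, however it is designed. The trap game attains this
bound. With $S$ bits of memory, the optimal time for monotone programs is
$(n/\log S)^{(1\pm o(1))n}$. For unrestricted algorithms, the exponent cannot be reduced
to $o(n)$ without improving Savitch's time bound. Rabin and Streett games are not subject
to this tradeoff.

We have not proved an unconditional lower bound for unrestricted algorithms. If the
condition is given as a table, then Muller games are solvable in polynomial time, and
ruling out time $2^{O(n)}$ with space polynomial in $n$ would separate P from SC. Two other
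questions seem more accessible. The first is to determine the best running time with memory
$2^{\alpha n}$ for a constant $0<\alpha<1$, where Theorem~\ref{thm_main} says nothing exact.
The second is to find the best base of the exponential in Theorem~\ref{thm_rabin}, which we
have not tried to optimize. We do not know whether Rabin games can be solved in time
$(2-\varepsilon)^n$, even with exponential space.

\end{document}
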